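\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Virtual splittings of right-angled Artin groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bensaid, Genevois, and Tessera proved that a right-angled Artin group is coarsely separated by a subgroup $\mathbb{Z}^n$ if and only if it virtually splits over $\mathbb{Z}^n$, if and only if it splits over $\mathbb{Z}^n$, and they described the graphs for which this happens. In this article, we give a short proof of their theorem that assumes nothing beyond basic Bass--Serre theory. It consists in building a morphism to $\mathbb{Q}$ that kills a given abelian subgroup, and in using it as a height function to walk around this subgroup in the Cayley graph.
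\end{abstract}

\tableofcontents

\section{Introduction}

To a finite simplicial graph $\Gamma$ one attaches the \emph{right-angled Artin group}
$$A(\Gamma) := \langle V(\Gamma) \mid uv=vu \text{ for every edge } \{u,v\} \text{ of } \Gamma \rangle.$$
A natural way to distinguish two such groups up to commensurability is to find a feature of $\Gamma$ that can still be detected in the finite-index subgroups of $A(\Gamma)$. Splittings over abelian subgroups provide such features. We say that a group \emph{splits} over a subgroup $C$ if it is an HNN extension over $C$ or an amalgam $A \ast_C B$ with $C \neq A,B$, and that it \emph{virtually splits} over $C$ if one of its finite-index subgroups splits over $C$.

Clay \cite{Clay} determined which right-angled Artin groups split over $\mathbb{Z}$. Groves and Hull \cite{GH} then showed that a non-abelian $A(\Gamma)$ splits over an abelian subgroup exactly when some complete subgraph separates $\Gamma$. Finite-index subgroups were considered by Zaremsky \cite{Zar}: if a non-abelian $A(\Gamma)$ virtually splits over $\mathbb{Z}^n$, then such a subgraph exists and can be chosen with at most $n$ vertices. The exact answer, rank by rank, is due to Bensaid, Genevois, and Tessera. The purpose of this article is to give a simpler proof of it.

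\begin{thm}[{\cite[Theorem~1.1]{BGT}}]\label{thm:Main}
For every finite graph $\Gamma$ and every integer $n \geq 0$, the four conditions below are equivalent:
\begin{itemize}
	\item[(i)] some abelian subgroup of rank $n$ is coarsely separating in $A(\Gamma)$;
	\item[(ii)] some finite-index subgroup of $A(\Gamma)$ splits over an abelian subgroup of rank $n$;
	\item[(iii)] $A(\Gamma)$ itself splits over an abelian subgroup of rank $n$;
	\item[(iv)] either $\Gamma$ is complete of size $n+1$, or there are subgraphs $S \subset K \subset \Gamma$ such that $K$ is complete of size $n$ and $S$ separates $\Gamma$.
\end{itemize}
\end{thm}

A subgroup $H$ of a finitely generated group is called \emph{coarsely separating} when, in a Cayley graph, the complement of some neighbourhood of $H$ has at least two \emph{deep} components, a component being deep if no neighbourhood of $H$ contains it. Subgraphs are always induced, and we identify them with their vertex-sets. The \emph{size} of a graph is its number of vertices, the empty graph counts as complete, and $S$ \emph{separates} $\Gamma$ if $\Gamma \setminus S$ has at least two components.

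The difficult implication is $(i) \Rightarrow (iv)$. In \cite{BGT}, it is obtained by cutting $\Gamma$ along complete subgraphs, viewing $A(\Gamma)$ as a tree of spaces, and examining the possible positions of the abelian subgroup in it. The abelian pieces are treated with a lower bound on the growth of the sets that coarsely separate a Euclidean space. The other pieces require the main theorem of \cite{CoarseRAAG}, which was itself derived from results on hyperbolic groups \cite{CoarseHyp}. We replace all of this with two elementary statements.
\begin{itemize}
	\item An abelian subgroup $H$ of rank $n$ is killed by a morphism $\chi : A(\Gamma) \to \mathbb{Q}$ that sends to $1$ all the vertices outside some complete subgraph $K$ of size exactly $n$ (Proposition~\ref{prop:Character}).
	\item If no subgraph of $K$ separates $\Gamma$, then the two regions of the Cayley graph where $\chi$ is very positive and very negative are connected. Unless $H$ has finite index in $\ker \chi$, one can travel from one region to the other far away from $H$ (Proposition~\ref{prop:NotSeparating}).
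\end{itemize}

The idea of killing $H$ with a morphism whose zero vertices span a complete subgraph is Zaremsky's \cite[Corollary~3.3 and Proposition~3.4]{Zar}. He obtains a complete subgraph of size at most $n$, and rules out virtual splittings by means of the Bieri--Neumann--Strebel invariant. What we add is an inductive construction that reaches the size $n$ needed in $(iv)$, and the observation that the same strategy rules out coarse separation. The connectedness of the two regions is one direction of Meier and VanWyk's computation of this invariant \cite{MV}. The last step is an instance of a known principle on filtered ends, for which see \cite{Klein}. We prove both directly. Our argument is specific to subgroups, so it does not recover the quasi-isometry invariance established in \cite{CoarseRAAG}.

\section{Characters of right-angled Artin groups}

By a \emph{character} of a group, we mean a morphism to $\mathbb{Q}$. The algebraic half of the proof of Theorem~\ref{thm:Main} is the next statement.

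\begin{prop}\label{prop:Character}
Let $\Gamma$ be a finite graph and $H \leq A(\Gamma)$ an abelian subgroup of rank $n$. There exist a complete subgraph $K \subset \Gamma$ of size $n$ and a character $\chi$ of $A(\Gamma)$ such that $\chi(H)=0$ and $\chi(u)=1$ for every vertex $u \notin K$.
\end{prop}

We use the following notation.
\begin{itemize}
	\item For a subgraph $\Lambda \subset \Gamma$, we write $\langle \Lambda \rangle$ for the subgroup generated by its vertices. It is a copy of $A(\Lambda)$, as one sees by killing the other generators.
	\item For a vertex $v$, we write $\mathrm{link}(v)$ for the subgraph spanned by its neighbours, and $\varepsilon_v$ for the character sending $v$ to $1$ and the other vertices to $0$.
\end{itemize}
The characters of $A(\Gamma)$ are exactly the rational linear combinations of the $\varepsilon_v$. We will need one standard fact about trees.

\begin{lemma}\label{lem:Tree}
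Let $H \simeq \mathbb{Z}^n$ act on a tree without inversions. Either $H$ fixes a vertex, or $H = H_0 \oplus \langle h \rangle$ where $H_0 \simeq \mathbb{Z}^{n-1}$ fixes an edge.
\end{lemma}

\begin{proof}
A finitely generated group each of whose elements fixes a vertex has a global fixed vertex \cite[\S I.6.5]{Serre}. So assume that some element of $H$ is hyperbolic. As $H$ commutes with this element, it preserves its axis and acts on it by translations. This defines a non-trivial morphism $H \to \mathbb{Z}$. Take for $H_0$ its kernel, and for $h$ an element sent to a generator of its image.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Character}.]
The group $H$ contains a copy of $\mathbb{Z}^n$ with torsion quotient, and a character vanishing on this copy vanishes on $H$. So we can assume that $H \simeq \mathbb{Z}^n$. We are also free to conjugate $H$, since characters are invariant under conjugation.

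We argue by induction on the size of $\Gamma$, the case of the empty graph being trivial. Choose a vertex $v$ such that $\varepsilon_v(H) \neq 0$ if there is one, and an arbitrary vertex $v$ otherwise. The presentation of $A(\Gamma)$ describes it as an HNN extension of $\langle \Gamma \setminus \{v\} \rangle$ over $\langle \mathrm{link}(v) \rangle$, with stable letter $v$. Apply Lemma~\ref{lem:Tree} to the action of $H$ on the Bass--Serre tree. After conjugating $H$, we are in one of two situations.

In the first, $H \leq \langle \Gamma \setminus \{v\} \rangle$. We take the complete subgraph and the character given by the induction hypothesis in $\Gamma \setminus \{v\}$, and we extend the character by $v \mapsto 1$.

In the second, $H= H_0 \oplus \langle h \rangle$ with $\mathbb{Z}^{n-1} \simeq H_0 \leq \langle \mathrm{link}(v) \rangle$. The induction hypothesis, applied to $H_0$, gives a complete subgraph $K_0 \subset \mathrm{link}(v)$ of size $n-1$ and a character $\chi_0$ of $\langle \mathrm{link}(v) \rangle$. Extend $\chi_0$ to $A(\Gamma)$ by sending the remaining vertices to $1$. The subgraph $K:=K_0 \cup \{v\}$ is complete of size $n$, and, for every $t \in \mathbb{Q}$, the character
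$$\chi := \chi_0 + t \varepsilon_v$$
vanishes on $H_0$ and sends the vertices outside $K$ to $1$. It remains to find $t$ such that $\chi(h)=0$. If $\varepsilon_v(h) \neq 0$, take $t:=-\chi_0(h)/\varepsilon_v(h)$. If $\varepsilon_v(h)=0$, then $\varepsilon_v(H)=0$. By our choice of $v$, all the $\varepsilon_u$ then vanish on $H$. So does every character, and any $t$ works.
\end{proof}

\section{Coarse separation}

We now turn to the geometric half of the proof. Let $G$ be a group, identified with the vertex-set of its Cayley graph with respect to a finite generating set. For a subgroup $H$ and an integer $L \geq 0$, let $H^{+L}$ be the set of vertices at distance $\leq L$ from $H$. It is the union of the finitely many cosets $Hg$ with $g$ in the ball $B(1,L)$.

Every component of $G \setminus H^{+L}$ has an $H$-translate that meets the finite ball $B(1,L+1)$. Hence there are finitely many $H$-orbits of components, and those that are not deep all lie in a common neighbourhood of $H$. Consequently, $H$ fails to be coarsely separating if and only if:
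\begin{itemize}
	\item[$(\ast)$] for every $L$, there is an $R$ such that any two vertices outside $H^{+R}$ are joined by a path avoiding $H^{+L}$.
\end{itemize}
Since word metrics are biLipschitz equivalent, this condition does not depend on the finite generating set. In $A(\Gamma)$, we always use the generating set $V(\Gamma)$.

\begin{prop}\label{prop:NotSeparating}
Let $\Gamma$ be a finite graph and $\Lambda$ a non-empty connected subgraph such that every vertex outside $\Lambda$ has a neighbour in $\Lambda$. Let $\chi$ be a character of $A(\Gamma)$ sending all the vertices of $\Lambda$ to $1$. Then a subgroup $H$ of infinite index in $\ker \chi$ is never coarsely separating in $A(\Gamma)$.
\end{prop}

\begin{proof}
Fix $L \geq 0$. Because $\chi(H)=0$, there is an integer $M$ such that $|\chi| \leq M$ on $H^{+L}$. In other words, $H^{+L}$ is disjoint from
$$U^+ := \{ g \mid \chi(g)>M \} \quad \text{and} \quad U^- := \{ g \mid \chi(g)<-M\}.$$

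\begin{claim}\label{claim:Connected}
Each of $U^+$ and $U^-$ spans a connected subgraph of the Cayley graph.
\end{claim}

For $g \in A(\Gamma)$ and $v \in \Lambda$, the ray $g,gv,gv^2,\ldots$ eventually stays in $U^+$. Let $c(g,v)$ be the component of $U^+$ that contains its tail.

If $v,w \in \Lambda$ are adjacent, then, for $k$ large, $gv^k$ and $gw^k$ lie in $U^+$ and are both joined to $gv^kw^k=gw^kv^k$ by paths along which $\chi$ increases. Hence $c(g,v)=c(g,w)$. As $\Lambda$ is connected, $c(g):=c(g,v)$ does not depend on $v$.

Next, each vertex $s$ of $\Gamma$ commutes with some $v \in \Lambda$. Then $gv^k$ is adjacent to $gv^ks=gsv^k$ for every $k$, hence $c(g)=c(gs)$. So $c(g)$ does not depend on $g$ either. Since every $g \in U^+$ belongs to $c(g)$, this shows that $U^+$ is connected. The same argument with the rays $g,gv^{-1},gv^{-2},\ldots$ applies to $U^-$, and Claim~\ref{claim:Connected} is proved.

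Set $R:=L+2M+1$ and fix $v \in \Lambda$. If $g \notin H^{+R}$ satisfies $|\chi(g)| \leq M$, then the path
$$gv^{-(2M+1)}, \ \ldots, \ gv^{-1}, \ g, \ gv, \ \ldots, \ gv^{2M+1}$$
runs from $U^-$ to $U^+$ through $g$ and avoids $H^{+L}$. At least one such $g$ exists, because finitely many cosets of $H$ cannot cover $\ker \chi$. Therefore, a single component of $A(\Gamma) \setminus H^{+L}$ contains $U^+$, $U^-$, and all these vertices $g$. It contains in particular every vertex outside $H^{+R}$, so $(\ast)$ holds.
\end{proof}

In the other direction, it is classical that splittings give rise to coarse separation (see for instance \cite{Scott}). We include an argument for completeness.

\begin{lemma}\label{lem:SplitSeparates}
If a finitely generated group $G$ virtually splits over $C$, then $C$ is coarsely separating in $G$.
\end{lemma}

\begin{proof}
Let $G_0$ be a finite-index subgroup that splits over $C$, let $T$ be the Bass--Serre tree, and let $e$ be an edge of $T$ with stabiliser $C$. The action of $G_0$ on $G$ is free, so there is a $G_0$-equivariant map $f : G \to V(T)$. Say that an edge $\{x,y\}$ of the Cayley graph \emph{crosses} the edges of the geodesic $[f(x),f(y)]$.

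The Cayley graph has finitely many $G_0$-orbits of edges. Given one of its edges $a$, a translate $ga$ with $g \in G_0$ crosses $e$ only if $g^{-1}e$ is among the finitely many edges crossed by $a$, which confines $g$ to finitely many right cosets of $C$. Thus, all the edges crossing $e$ lie in some $C^{+L}$. A path avoiding $C^{+L}$ is therefore sent by $f$ into one of the two halves of $T$ delimited by $e$.

Both halves are unbounded since $T$ has no leaf, and $f(G)$ is quasi-dense in $T$. Moreover, $f$ is Lipschitz and $f(C)$ is bounded. So the preimage of each half contains vertices arbitrarily far from $C$, and $(\ast)$ fails.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}

All that is missing is a construction of splittings. We obtain them by enlarging the edge-group of the obvious amalgam. The use of squares of generators is borrowed from \cite[Lemma~5.2]{BGT}.

\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
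We begin with $(iv) \Rightarrow (iii)$. If $\Gamma$ is complete of size $n+1$, then $A(\Gamma) \simeq \mathbb{Z}^{n+1}$ is an HNN extension over $\mathbb{Z}^n$. Otherwise, let $S \subset K$ be as in $(iv)$, and write $\Gamma$ as a union of two subgraphs $\Gamma_1,\Gamma_2 \neq S$ with intersection $S$. Being complete, $K$ lies in one of them, say $\Gamma_1$. Let $C \leq \langle K \rangle$ be generated by the vertices of $S$ and the squares of the vertices of $K \setminus S$. Then $C \simeq \mathbb{Z}^n$ and $\langle S \rangle \leq C \leq \langle \Gamma_1 \rangle$, so
$$A(\Gamma) = \langle \Gamma_1 \rangle \ast_{\langle S \rangle} \langle \Gamma_2 \rangle = \langle \Gamma_1 \rangle \ast_C \left( C \ast_{\langle S \rangle} \langle \Gamma_2 \rangle \right).$$
Each of the two factors contains a vertex $v \notin S$, and such a vertex is not in $C$ because $\varepsilon_v(C) \subset 2\mathbb{Z}$. Thus, $A(\Gamma)$ splits over $C$.

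The implication $(iii) \Rightarrow (ii)$ is trivial, and $(ii) \Rightarrow (i)$ is Lemma~\ref{lem:SplitSeparates}.

Finally, we prove $(i) \Rightarrow (iv)$. Let $H$ be a coarsely separating abelian subgroup of rank $n$, and let $K$ and $\chi$ be given by Proposition~\ref{prop:Character}. If a subgraph of $K$ separates $\Gamma$, then $(iv)$ holds, so assume that none does. Then $\Lambda:= \Gamma \setminus K$ has the following properties:
\begin{itemize}
	\item it is non-empty, since otherwise $H$ would have finite index in $A(\Gamma) \simeq \mathbb{Z}^n$ and could not be coarsely separating;
	\item it is connected, since $K$ does not separate $\Gamma$;
	\item it contains a neighbour of each $u \in K$, since $K \setminus \{u\}$ does not separate $\Gamma$.
\end{itemize}
By Proposition~\ref{prop:NotSeparating}, $H$ has finite index in $\ker \chi$, which is therefore virtually abelian. This forces $\Gamma$ to be complete: two non-adjacent vertices would generate a free group of rank two, whose commutator subgroup would be a non-abelian free subgroup of $\ker \chi$. So $A(\Gamma) \simeq \mathbb{Z}^m$, where $m$ is the size of $\Gamma$. The kernel of the non-zero morphism $\chi : \mathbb{Z}^m \to \mathbb{Q}$ has rank $m-1$ and contains $H$ with finite index, hence $m=n+1$.
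\end{proof}

\begin{remark}
As in \cite{BGT}, one may replace ``coarsely separating'' with ``of codimension one'' in $(i)$. Indeed, a subgroup $H$ has codimension one when the complement of some $H^{+L}$ has at least two $H$-orbits of deep components. This implies that $H$ is coarsely separating, and it is what the proof of Lemma~\ref{lem:SplitSeparates} gives for $C$, because $C$ preserves each half of $T$.
\end{remark}

\addcontentsline{toc}{section}{References}

{\footnotesize
\begin{thebibliography}{BGT26c}

\bibitem[BGT26a]{CoarseHyp}
O.~Bensaid, A.~Genevois, and R.~Tessera.
\newblock Coarse separation and splittings in hyperbolic groups.
\newblock arXiv:2603.17852, 2026.

\bibitem[BGT26b]{CoarseRAAG}
O.~Bensaid, A.~Genevois, and R.~Tessera.
\newblock Coarse separation and splittings in right-angled Artin groups.
\newblock arXiv:2603.24706, 2026.

\bibitem[BGT26c]{BGT}
O.~Bensaid, A.~Genevois, and R.~Tessera.
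\newblock Virtual splittings of right-angled Artin groups.
\newblock arXiv:2603.29008, 2026.

\bibitem[Cla14]{Clay}
M.~Clay.
\newblock When does a right-angled Artin group split over $\mathbb{Z}$?
\newblock {\em Internat. J. Algebra Comput.}, 24(6):815--825, 2014.

\bibitem[GH15]{GH}
D.~Groves and M.~Hull.
\newblock Abelian splittings of right-angled Artin groups.
\newblock arXiv:1502.00129, 2015.

\bibitem[Kle05]{Klein}
T.~Klein.
\newblock Filtered ends of infinite covers and groups.
\newblock arXiv:math/0512087, 2005.

\bibitem[MV95]{MV}
J.~Meier and L.~VanWyk.
\newblock The Bieri--Neumann--Strebel invariants for graph groups.
\newblock {\em Proc. London Math. Soc. (3)}, 71:263--280, 1995.

\bibitem[Sco77]{Scott}
P.~Scott.
\newblock Ends of pairs of groups.
\newblock {\em J. Pure Appl. Algebra}, 11:179--198, 1977.

\bibitem[Ser80]{Serre}
J.-P.~Serre.
\newblock {\em Trees}.
\newblock Springer-Verlag, 1980.

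\bibitem[Zar19]{Zar}
M.~Zaremsky.
\newblock Commensurability invariance for abelian splittings of right-angled Artin groups, braid groups and loop braid groups.
\newblock {\em Algebr. Geom. Topol.}, 19:1247--1264, 2019. Statements are numbered as in arXiv:1705.07470.

\end{thebibliography}
}

\end{document}
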